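# Shuffle Products of Elliptic Stable Envelopes and Vertex Operators for the $A^{(1)}_{N-1}$ Quiver Varieties without Abelianization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno and Smirnov showed that the elliptic stable envelopes of the $A^{(1)}_{N-1}$ quiver varieties satisfy a shuffle product formula, and that this formula governs the composition of vertex operators of $U_{t_1,t_2,p}(\mathfrak{gl}_{N,tor})$. We give a short proof from the axioms of stable envelopes. The sum over trees in a stable envelope is the elliptic class of a smooth toric variety, so the whole envelope is a single proper pushforward. The shuffle formula then follows from multiplicativity of Euler classes, and the composition law from one exchange relation.

## 1. Introduction

Elliptic stable envelopes were defined by Aganagic and Okounkov [AO]. They serve as integration kernels of vertex operators for $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ [K] and for the elliptic toroidal $\mathfrak{gl}_1$ algebra [KS1]. In [KS], Konno and Smirnov extended this picture to $U_{t_1,t_2,p}(\mathfrak{gl}_{N,tor})$ and the $A^{(1)}_{N-1}$ quiver varieties $\mathcal M(\mathbf v,\mathbf w)$. Their central result is the following [KS, Theorem 4.4 and Sec. 5.3–5.5]. The notation is explained in Sec. 2 and Sec. 5.

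**Theorem 1.1.** *Let $\lambda'$ and $\lambda''$ be torus fixed points of $\mathcal M(\mathbf v',\mathbf w')$ and $\mathcal M(\mathbf v'',\mathbf w'')$. On $\mathcal M(\mathbf v'+\mathbf v'',\mathbf w'+\mathbf w'')$ take the chamber $|u_1'|\gg|u_2'|\gg\cdots\gg|u_1''|\gg|u_2''|\gg\cdots$, $|t_1/t_2|<1$.*

*(1) The elliptic stable envelope of $(\lambda',\lambda'')$ is*
$$\mathrm{Stab}((\lambda',\lambda'');z)=\mathrm{Sh}\Big[\zeta\cdot\mathrm{Stab}\big(\lambda';\{z_i\hbar^{w_i''-v_i''+v''_{i+1}}\}\big)\,\mathrm{Stab}\big(\lambda'';\{z_i\hbar^{v_i'-v'_{i-1}}\}\big)\Big].\tag{1.1}$$
*Here $\mathrm{Sh}$ is the sum over shuffles of the Chern roots of each color. With $a\in\lambda'$ and $b\in\lambda''$,*
$$\zeta=\frac{\prod_{c_a+1=c_b}\theta(t_1x_a'/x_b'')\prod_{c_a=c_b+1}\theta(t_2x_a'/x_b'')}{\prod_{c_a=c_b}\theta(x_a'/x_b'')\,\theta(\hbar x_a'/x_b'')}\prod_{c_b=k_j'}\theta(\hbar u_j'/x_b'')\prod_{c_a=k_j''}\theta(x_a'/u_j'').$$

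*(2) The integrands $\mathcal I_\lambda$ and $\mathcal I^*_\lambda$ of the type I and type II dual vertex operators satisfy*
$$\mathrm{Sh}\big[\mathcal I_{\lambda'}\mathcal I_{\lambda''}\big]=\mathcal I_{(\lambda',\lambda'')},\qquad \mathrm{Sh}\big[\mathcal I^*_{\lambda''}\mathcal I^*_{\lambda'}\big]=\mathcal I^*_{(\lambda',\lambda'')}.$$

The known proof has three ingredients.

- The explicit formula of Smirnov [S] and Dinkins [D], proved by abelianization with hypertoric stable envelopes and an auxiliary torus.
- Botta's argument [B1] for the shifts of $z$, which rests on a second, partial abelianization.
- A normal ordering computation in five steps.

Our aim is to prove Theorem 1.1 without any of these. The outside inputs are the definition and existence of stable envelopes, standard properties of elliptic cohomology and attracting cells, and a rational function identity of Greene [G]. The explicit formula is proved along the way, for all framings at once.

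Several of the ideas come from earlier work. Pushforwards of Hall algebra type are used for stable envelopes in [B2, BR, O, COZZ]. The class we push forward is of Borisov–Libgober type [BL], and Rimányi and Weber [RW] obtained stable envelopes of flag varieties from such classes on Bott–Samelson resolutions. Lemma 3.1 is a version of results in [FRV, LV]. The cones in Sec. 3.2 underlie the treatment of Greene's identity in [BFLR]. The last step of Sec. 3 is the uniqueness argument of [AO]. The new point appears to be the toric interpretation of the sum over trees, which makes the support axiom easy to check.

Sec. 2 fixes notation, and Sec. 3 proves the explicit formula. The two parts of Theorem 1.1 are proved in Sec. 4 and Sec. 5. Sec. 6 deduces the statement on vertex functions and comments on the exchange relations. We do not revisit the $L$-operator of [KS, Sec. 8], which is derived there from those relations.

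## 2. Elliptic Stable Envelopes

This section introduces the varieties, the stable envelopes and the functions that will represent them.

Fix $N\ge3$, $I=\mathbb Z/N$ and $0<|p|<1$. Set $\hbar=t_1t_2$ and
$$\theta(x)=-x^{-1/2}(x;p)_\infty(p/x;p)_\infty,\qquad \phi(x,y)=\frac{\theta(xy)}{\theta(x)\theta(y)}.$$
For a virtual character $E$, put $\Theta(E)=\prod_{\omega\in E}\theta(\omega)$ and $(E;p)_\infty=\prod_{\omega\in E}(\omega;p)_\infty$. Such products always respect signed multiplicities.

### 2.1 The quiver variety $\mathcal M(\mathbf v,\mathbf w)$

Let $V$ and $W$ be $I$-graded spaces of dimensions $\mathbf v$ and $\mathbf w$. Let $G=\prod_i GL(V_i)$, with Lie algebra $\mathfrak g$. Choose a basis $e_j$ of $W$, where $e_j$ has color $k_j\in I$ and weight $u_j$. The colors may come in any order. Let $T$ be the torus with coordinates $t_1,t_2,u_j$. The space
$$M=\bigoplus_i\ t_1\mathrm{Hom}(V_{i+1},V_i)\oplus t_2\mathrm{Hom}(V_i,V_{i+1})\oplus\mathrm{Hom}(W_i,V_i)\oplus\hbar\,\mathrm{Hom}(V_i,W_i)$$
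has points $(B_1,B_2,\mathsf i,\mathsf j)$ and moment map $\mu=[B_1,B_2]+\mathsf{ij}\in\hbar\mathfrak g$. A point is stable if the image of $\mathsf i$ generates $V$.

The quotient $\mathcal X=M^{st}/G$ is smooth. The quiver variety $X=\mathcal M(\mathbf v,\mathbf w)$ is the zero locus of the transversal section $\mu$, and we write $\iota:X\to\mathcal X$ for the inclusion. We have
$$TX=M-\mathfrak g-\hbar\mathfrak g=\mathcal P+\hbar\mathcal P^\vee,\qquad \mathcal P=\sum_i\big(\mathrm{Hom}(W_i,V_i)+t_1\mathrm{Hom}(V_{i+1},V_i)-\mathrm{End}\,V_i\big).$$
Our polarization is $T^{1/2}=\hbar\mathcal P^\vee$.

The fixed points are tuples of partitions $\lambda=(\lambda_j)$ with $v_i$ boxes of color $i$. A box $a=(\mathsf x,\mathsf y)\in\lambda_j$ has color and weight
$$c_a=\mathsf x-\mathsf y+k_j\in I,\qquad \varphi_a=u_jt_1^{1-\mathsf y}t_2^{1-\mathsf x}.$$
We label the Chern roots $x_a$ of $V$ by boxes, so that restriction to $\lambda$ is $x_a=\varphi_a$.

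Add a vertex $*$ to the set of boxes. Draw *edges* from $*$ to each corner box, and from $a$ to $a+(1,0)$ and $a+(0,1)$ when these are boxes. This is the Hasse diagram of a poset. Its bounded regions are the $2\times2$ blocks of boxes, which we call *squares*. Put
$$y_a=x_a/\varphi_a,\quad y_*=1,\quad \eta_a=\log y_a,$$
and for an edge $e:a\to b$ put $y_e=y_b/y_a$ and $\eta_e=\eta_b-\eta_a$.

### 2.2 Degrees and trees

The chamber contains a cocharacter $\sigma$ with $\sigma(t_1)=1$, $\sigma(t_2)=-1$ and $\sigma(u_1)\ll\sigma(u_2)\ll\cdots$. It satisfies $X^\sigma=X^T$. For small $\epsilon>0$, define a homomorphism $\rho$ on characters of $T$ by
$$\rho(t_1)=1+\epsilon,\qquad \rho(t_2)=-1+\epsilon,\qquad \rho(u_j)=\sigma(u_j).$$

Fix $\lambda$. The *degree* of a monomial $\omega$ in $x,u,t$ is $\rho(\omega|_{x=\varphi})$. Subscripts such as $M_{\le0}$ refer to this degree. If $\omega$ is a weight of $M$, $\mathfrak g$ or $\hbar\mathfrak g$ and $\sigma(\omega|_{x=\varphi})=0$, then $\omega|_{x=\varphi}$ is a power of $\hbar$. This has three consequences.

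- Exactly one of $\omega$ and $\hbar/\omega$ has degree $\le0$.
- Degree zero means $\omega|_{x=\varphi}=1$. So the numbers $\rho(\varphi_a)$ are distinct, and $\mathfrak g_{\ge0}$ is the Lie algebra of a Borel subgroup $B$.
- $M_0=\sum_ey_e$, and $(\hbar\mathfrak g)_0=\sum y_{a+(1,1)}/y_a$ has one term for each square.

The fixed point is represented by the vector $r_\lambda\in M_0$ with all edge coordinates equal to $1$.

Let $z_i$ be the Kähler parameters, and let $n_a$ be the exponent of $x_a$ in $\det\mathcal P_{\le0}$. Put
$$\xi_a=(z_{c_a}\hbar^{n_a})^{-1},\qquad \xi_*=\prod_a\xi_a^{-1}.$$
Let $\mathsf t$ be any tree with oriented edges on the vertex set $\{*\}\cup\lambda$. Its edges need not lie in the Hasse diagram. Define
$$\phi_{\mathsf t}=\prod_{e\in\mathsf t}\phi(y_e,\xi_{\mathsf t,e}),$$
where $\xi_{\mathsf t,e}$ is the product of the $\xi_c$ over the component of $\mathsf t\setminus e$ containing the head of $e$. Since $\phi(py,\xi)=\xi^{-1}\phi(y,\xi)$, the shift $y_a\mapsto py_a$ multiplies $\phi_{\mathsf t}$ by $\xi_a^{-1}$.

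In each square delete one of the two edges $a\to a+(1,0)\to a+(1,1)$. Each deleted edge leads from its square to the outer region or to a square with larger $\mathsf x-\mathsf y$. The deleted edges thus form a spanning tree of the dual graph, so the remaining edges form a spanning tree. Let $\Gamma_\lambda$ be the set of these trees, and define
$$F_\lambda(z)=\mathrm{Sym}\Big[S_\lambda\sum_{\mathsf t\in\Gamma_\lambda}\phi_{\mathsf t}\Big],\qquad S_\lambda=\frac{\Theta(M_{\le0})}{\Theta(\mathfrak g_{<0})\,\Theta((\hbar\mathfrak g)_{\le0})}.\tag{2.1}$$
Here $\mathrm{Sym}$ sums over all permutations of the Chern roots of each color.

*Remark.* This is the function used in [D, KS], and (1.1) is to be read with $F_\lambda$ for $\mathrm{Stab}(\lambda)$. The factor $S_\lambda$ is their $S_1S_2/S_3$. The integer $-n_a$ is the exponent $d_a$ of the index class, taken with respect to $\rho$. Their sign $(-1)^{\kappa(\mathsf t)}$ is absorbed by $\phi(y^{-1},\xi^{-1})=-\phi(y,\xi)$. We omit a constant $\theta(\hbar)$ for each box. Our $z$ is inverse to the parameter in their tree weights; this is the convention in which the shifts have the signs stated in (1.1).

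*Example.* For $T^*\mathbb P^1$ the two functions are
$$\theta(x/u_2)\,\frac{\theta(x/u_1z\hbar^2)}{\theta(1/z\hbar^2)},\qquad \theta(\hbar u_1/x)\,\frac{\theta(x/u_2z\hbar)}{\theta(1/z\hbar)}.$$
They have the same quasi-periodicity in $x$, as they must.

### 2.3 Definition of the stable envelopes

We use equivariant elliptic cohomology for the curve $\mathbb C^\times/p^{\mathbb Z}$ [GKV], [AO, Sec. 2]. A *class* is a holomorphic section of a line bundle on the elliptic cohomology scheme, with $\hbar$ and $z$ generic. It is *supported* on a closed set if it vanishes on the complement. We need four standard properties, for smooth varieties and invariant closed subsets $K$.

- **(E1)** A proper equivariant map $\pi:Z\to Z'$ has a pushforward, computed by the fixed point formula. It sends classes of the pair $(Z,Z\setminus K)$ to classes of $(Z',Z'\setminus\pi(K))$.
- **(E2)** If an invariant section of a bundle $\mathcal E$ has zero locus $K$, then $\Theta(\mathcal E)$ lifts to $(Z,Z\setminus K)$.
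- **(E3)** If $C\subset Z$ is smooth and closed and $K\subset C$, pushforward identifies classes of $(C,C\setminus K)$ with classes of $(Z,Z\setminus K)$. Pushing forward and restricting back to $C$ multiplies by $\Theta$ of the normal bundle.
- **(E4)** Near a generic point of $\mathrm{Ell}_T(\mathrm{pt})$, the theory is the ordinary cohomology of the $T$-fixed locus.

The line bundle of $\Theta(E)$ is determined by the quadratic form $\|E\|^2=\sum_{\omega\in E}(\log\omega)^2$. We ignore terms involving only $\hbar$ and $z$.

For a fixed point $\nu$, let $C_\nu$ be its $\sigma$-attracting cell and $N_\nu^-$ its repelling tangent space. Let $\ell(\nu)=\sum_{a\in\nu}\sigma(\varphi_a)$ be the $\sigma$-weight of the ample bundle $\det V$ at $\nu$. The closure of $C_\nu$ is contained in the closed set
$$K_\nu=C_\nu\cup\bigcup_{\ell(\nu')<\ell(\nu)}C_{\nu'}$$
[MO, Sec. 3.2].

By [AO], $\mathrm{Stab}(\lambda)$ is a class on $X$ with the following properties.

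1. Its quadratic form is
$$\mathcal Q_\lambda=\|T^{1/2}\|^2-\|T^{1/2}|_\lambda\|^2+\|N_\lambda^-\|^2-2\sum_a\eta_a\log z_{c_a}.$$
2. It is supported on the full attracting set of $\lambda$, hence on $K_\lambda$.
3. $\mathrm{Stab}(\lambda)|_\lambda=\Theta(N^-_\lambda)$.

**Lemma 2.1.** *For every tree $\mathsf t$, the function $S_\lambda\phi_{\mathsf t}$ has quadratic form $\mathcal Q_\lambda$.*

*Proof.* One passes from $T^{1/2}$ to $TX_{\le0}$ by replacing $\hbar/\omega$ with $\omega$ for each $\omega\in\mathcal P_{\le0}$. Hence
$$\|TX_{\le0}\|^2-\|T^{1/2}\|^2=2\log\hbar\cdot\log\det\mathcal P_{\le0}.\tag{2.2}$$
At $x=\varphi$ the left side is $\|N_\lambda^-\|^2-\|T^{1/2}|_\lambda\|^2$. So the form of $S_\lambda$ is the sum of the first three terms of $\mathcal Q_\lambda$ and $2\log\hbar\sum_a n_a\eta_a$. Now add the form $2\sum_a\eta_a\log\xi_a$ of $\phi_{\mathsf t}$. $\square$

The denominator of (2.1) can vanish at fixed points, so we must say how such a formula defines a class. We say that a symmetric function $F$ *represents* a class $\mathbf F$ on $X$ if $\Theta(\hbar\mathfrak g)F$ is holomorphic and equals $\iota_*\mathbf F$ on $\mathcal X$. A holomorphic $F$ represents its own restriction to $X$. The next lemma recovers the values of $\mathbf F$ in general.

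**Lemma 2.2.** *Let $F$ represent $\mathbf F$, and let $\nu$ be a fixed point with $g$ squares. For generic $u,t$, consider germs in the coordinates $\eta_a$, $a\in\nu$, at $\eta=0$. Let $J_\nu$ be the ideal generated by the products $\prod_{e\text{ entering }b}\eta_e$, one for each box $b$. Then $J_\nu$ contains all germs of order $>g$, and $\mathbf F|_\nu$ is the unique constant with*
$$\Theta(\hbar\mathfrak g)F\equiv\mathbf F|_\nu\cdot\Theta(\hbar\mathfrak g)\pmod{J_\nu}.$$
*In particular, $\mathbf F|_\nu=F|_{x=\varphi}$ whenever $F$ is regular there.*

*Proof.* Take degrees with respect to $\nu$. The component of $\mathcal X^T$ through $\nu$ is the quotient of $M_0^{st}$ by the diagonal torus of $G$. Stability means that each box has a nonzero incoming edge. Adding one box at a time shows that this component is a tower of $g$ $\mathbb P^1$-bundles, with cohomology $\mathbb C[\eta]/J_\nu$.

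The component meets $X$ only at $\nu$, since the weights $\varphi_a$ determine $\nu$. The congruence therefore follows from (E4) and $\iota_*1=\Theta(\hbar\mathfrak g)$. The section $\mu$ of $(\hbar\mathfrak g)_0$ has a single transversal zero on the component. So $\Theta(\hbar\mathfrak g)$, which vanishes to order $g$, restricts to a nonzero multiple of the point class. $\square$

## 3. Stable Envelopes as Pushforwards

In this section we prove the explicit formula.

### 3.1 Trees and linear extensions

Put $\psi_{\mathsf t}=\prod_{e\in\mathsf t}\eta_e^{-1}$.

**Lemma 3.1.** *Any relation $\sum c_{\mathsf t}\psi_{\mathsf t}=0$ with constant coefficients implies $\sum c_{\mathsf t}\phi_{\mathsf t}=0$.*

*Proof.* We allow any vertex set and any $\xi_c$ with product $1$ and no proper nonempty subproduct in $p^{\mathbb Z}$. We induct on the number of vertices, the case of one vertex being trivial.

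The sum $f=\sum c_{\mathsf t}\phi_{\mathsf t}$ has at most simple poles, along $y_b/y_a\in p^{\mathbb Z}$. By quasi-periodicity it is enough to examine $y_a=y_b$. Only trees with an edge $e$ joining $a$ and $b$ have a residue there. For such a tree the residues of $\psi_{\mathsf t}$ and $\phi_{\mathsf t}$ are $\pm\psi_{\mathsf t/e}$ and $\pm\phi_{\mathsf t/e}/\theta'(1)$, with the same sign. The merged vertex of $\mathsf t/e$ carries $\xi_a\xi_b$.

By induction all residues of $f$ vanish, so $f$ is holomorphic. A holomorphic function on $\mathbb C^\times$ with constant multiplier $\xi_a^{-1}\notin p^{\mathbb Z}$ is zero, as its Laurent series shows. $\square$

A linear extension $*<a_1<\cdots<a_n$ of our poset defines a *chain* $\mathsf c:\ *\to a_1\to\cdots\to a_n$.

**Proposition 3.2.** $\displaystyle\sum_{\mathsf t\in\Gamma_\lambda}\phi_{\mathsf t}=\sum_{\mathsf c}\phi_{\mathsf c}$.

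*Proof.* Greene's theorem ([G, Theorem 3.3], [BFLR, Theorem A]) applies to a connected poset whose Hasse diagram has an upward planar drawing after a bottom and a top element are added. It states that
$$\sum_{\mathsf c}\psi_{\mathsf c}=\frac{\prod_{\text{bounded regions}}(\eta_{\max}-\eta_{\min})}{\prod_{\text{edges}}\eta_e}.$$
Our poset is of this kind. For each square, $\eta_{\max}-\eta_{\min}$ is the sum of $\eta_e$ over its two deletable edges. Expanding the numerator gives $\sum_{\mathsf t\in\Gamma_\lambda}\psi_{\mathsf t}$. Apply Lemma 3.1. $\square$

### 3.2 A toric variety

Let $H$ be the torus with coordinates $y_a$. Let $Y$ be the toric variety for $H$ whose maximal cones are
$$\{0\le s_{a_1}\le\cdots\le s_{a_n}\},$$
one for each linear extension. It is smooth, and the chart of a chain $\mathsf c$ has coordinates $y_e$, $e\in\mathsf c$.

The union of the cones is $\{s_a\le s_b\text{ for all edges }a\to b\}$, where $s_*=0$. Hence the orbit map $H\to M_0$, $y\mapsto y\cdot r_\lambda$, extends to a proper map $Y\to M_0$. Its image lies in $\mu^{-1}(0)$, because $\mu(r_\lambda)=0$.

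The toric divisors correspond to the nonempty upper sets $U$ of boxes. Let $L_U$ be their line bundles, put $\xi_U=\prod_{a\in U}\xi_a$, and define the class
$$\beta=\prod_U\frac{\theta(L_U\,\xi_U)}{\theta(\xi_U)}.$$
At the fixed point $\mathsf c$, the weight of $L_U$ is $y_{a_k}/y_{a_{k-1}}$ if $U=\{a_k,\dots,a_n\}$, where $a_0=*$. It is $1$ for all other $U$. Thus
$$\beta/\Theta(TY)\big|_{\mathsf c}=\phi_{\mathsf c}.\tag{3.1}$$
Moreover, $TY$ and $\sum_U L_U$ differ by a trivial bundle, and $\bigotimes_{U\ni a}L_U\cong y_a$. So $\beta$ has quadratic form $\|TY\|^2+2\sum_a\eta_a\log\xi_a$.

**Proposition 3.3.** *The function $F_\lambda$ represents a class $\mathbf F$ with quadratic form $\mathcal Q_\lambda$, supported on the image in $X$ of $M_{\ge0}^{st}\cap\mu^{-1}(0)$.*

*Proof.* The group $B\times T$ acts on $M_0=M_{\ge0}/M_{>0}$ and on $Y$ through the characters $y_a$. Consider
$$\pi:\ Z=G\times_B\big(Y\times_{M_0}M_{\ge0}\big)\longrightarrow M.$$
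The variety $Z$ is a vector bundle over $G\times_BY$, hence smooth, and $\pi$ is proper.

The moment map preserves degrees. If $r\in M_{\ge0}$ has degree zero component $r_0$, then $\mu(r)\in\mu(r_0)+(\hbar\mathfrak g)_{>0}$. On the image of $Y$ we have $\mu(r_0)=0$. So $\mu\circ\pi$ is a section of the bundle $\mathcal E$ with fiber $(\hbar\mathfrak g)_{>0}$.

The form of $\beta\,\Theta(\mathcal E)\Theta(M)/\Theta(TZ)$ is $\mathcal Q_\lambda+\|\hbar\mathfrak g\|^2$ by Lemma 2.1. This is symmetric in the Chern roots, hence pulled back from $M$, so $\beta\,\Theta(\mathcal E)$ can be pushed forward. We have $TZ=\mathfrak g_{<0}+TY+M_{>0}$. The fixed point formula, (3.1) and Proposition 3.2 give
$$\pi_*\big(\beta\,\Theta(\mathcal E)\big)=\mathrm{Sym}\Big[\frac{\Theta(M_{\le0})\,\Theta((\hbar\mathfrak g)_{>0})}{\Theta(\mathfrak g_{<0})}\sum_{\mathsf c}\phi_{\mathsf c}\Big]=\Theta(\hbar\mathfrak g)F_\lambda .$$
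By (E2) and (E1), this class lifts to the pair $(M,M\setminus K)$, where $K=G\cdot M_{\ge0}\cap\mu^{-1}(0)$. Restrict it to $\mathcal X$ and apply (E3) to $\iota$. $\square$

### 3.3 Verification of the axioms

**Theorem 3.4** (Smirnov, Dinkins). *The function $F_\lambda$ represents $\mathrm{Stab}(\lambda)$.*

*Proof.* Let $\mathbf F$ be the class of Proposition 3.3.

*Step 1: $\mathbf F$ is supported on $K_\lambda$.* Let $r\in M_{\ge0}$ be stable with $\mu(r)=0$. Lift $\sigma$ to the cocharacter $\gamma$ of $G\times T$ that fixes $r_\lambda$. Then $r_0=\lim_{s\to0}\gamma(s)r$ exists in $M$. Since $X$ is projective over the affine quotient, $[r]$ lies in some cell $C_\nu$.

Let $f$ be the determinant of the vectors $B_2^{\mathsf x-1}B_1^{\mathsf y-1}\mathsf i(e_j)$ for $(\mathsf x,\mathsf y)\in\nu_j$. The set $\{f\ne0\}$ consists of stable points and defines a $T$-invariant neighborhood of $\nu$. So $f(r)\neq0$. Also
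$$f(\gamma(s)r)=s^{\ell(\lambda)-\ell(\nu)}f(r).$$
The left side converges as $s\to0$, so $\ell(\nu)\le\ell(\lambda)$.

If equality holds, then $f(r_0)\ne0$, so $r_0$ is stable and represents $\nu$. Since $\gamma$ fixes $r_0$, the $\sigma$-weights of $V$ at $\nu$ and at $\lambda$ agree. These weights give the lengths of all diagonals of the partitions, so $\nu=\lambda$.

*Step 2: $\mathbf F|_\lambda=\Theta(N_\lambda^-)$.* Write
$$\Theta(\hbar\mathfrak g)F_\lambda=\mathrm{Sym}\Big[\frac{\Theta(M_{<0})\,\Theta((\hbar\mathfrak g)_{>0})}{\Theta(\mathfrak g_{<0})}\,\Xi\Big],\qquad \Xi=\Theta(M_0)\sum_{\mathsf t\in\Gamma_\lambda}\phi_{\mathsf t}.$$
The function $\Xi$ is holomorphic, and no permutation of the denominator vanishes at $x=\varphi$. We compute modulo $J_\lambda$.

Consider the term in which each $x_a$ takes the place of the box $\tau(a)$, with $\tau\ne1$. Put $\delta_a=\rho(\varphi_{\tau(a)})-\rho(\varphi_a)$ and $\delta_*=0$. In this term, the weight $y_e$ of an edge $a\to b$ has degree $\delta_b-\delta_a$. The $\delta_a$ sum to zero and are not all zero. Choose $b$ minimal in the poset with $\delta_b<0$. Every edge entering $b$ then has negative degree and contributes $\theta(y_e)$ to the permuted $\Theta(M_{<0})$. So this term lies in $J_\lambda$.

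In the term $\tau=1$, the leading part of $\Xi$ is $\sum_{\mathsf t}\prod_{e\notin\mathsf t}\theta'(1)\eta_e$. This is also the leading part of $\Theta((\hbar\mathfrak g)_0)$, and its degree is the number of squares. Hence the term is congruent to
$$\frac{\Theta(M_{<0})}{\Theta(\mathfrak g_{<0})\,\Theta((\hbar\mathfrak g)_{<0})}\bigg|_{x=\varphi}\Theta(\hbar\mathfrak g)=\Theta(N_\lambda^-)\,\Theta(\hbar\mathfrak g).$$
Lemma 2.2 gives the claim.

*Step 3: uniqueness.* The difference $D=\mathbf F-\mathrm{Stab}(\lambda)$ is supported on $K_\lambda$. We remove the cells of $K_\lambda$ from its support one at a time, in decreasing order of $\ell$.

Let $C_\nu$ be the next cell. It is closed in the complement of the later cells. By (E3), on that complement $D$ is locally the pushforward of a class $c$ from the affine space $C_\nu$. So $c=D|_\nu/\Theta(N_\nu^-)$ is holomorphic, and it suffices to prove $c=0$.

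For $\nu=\lambda$ this is Step 2. Otherwise $c$ has the form $\mathcal Q_\lambda|_\nu-\|N_\nu^-\|^2$. By (2.2), applied at $\lambda$ and at $\nu$, this form is linear in the equivariant variables for fixed $\hbar$ and $z$. Along any coset of $\sigma(\mathbb C^\times)$, the function $c$ therefore has a constant multiplier $\hbar^m\prod_i z_i^{m_i}$, with $\sum_i m_i=\ell(\nu)-\ell(\lambda)\neq0$. For generic $z$ this multiplier is not in $p^{\mathbb Z}$. Hence $c=0$. $\square$

## 4. Shuffle Product of $\mathrm{Stab}(\lambda;z)$

We now prove the first part of Theorem 1.1 by splitting (2.1).

Call the Chern roots and the framing weights *letters*. For distinct letters $\mathsf a,\mathsf b$, let $T(\mathsf a,\mathsf b)$ and $\mathcal P(\mathsf a,\mathsf b)$ be the parts of $TX$ and $\mathcal P$ proportional to $\mathsf a/\mathsf b$. Put $\zeta(\mathsf a,\mathsf b)=\Theta(T(\mathsf a,\mathsf b))$. The kernel $\zeta$ of Theorem 1.1 is $\prod\zeta(\mathsf a',\mathsf b'')$, over the letters $\mathsf a'$ of $\lambda'$ and $\mathsf b''$ of $\lambda''$.

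*Proof of Theorem 1.1 (1).* Let $\lambda=(\lambda',\lambda'')$. A weight proportional to $\mathsf a'/\mathsf b''$ has negative degree, and one proportional to $\mathsf b''/\mathsf a'$ has positive degree. Therefore $S_\lambda=\zeta\,S_{\lambda'}S_{\lambda''}$, and $\mathcal P_{\le0}$ is the sum of $\mathcal P'_{\le0}$, $\mathcal P''_{\le0}$ and
$$\sum_i\big(\mathrm{Hom}(W''_i,V_i')+t_1\mathrm{Hom}(V''_{i+1},V'_i)-\mathrm{Hom}(V_i'',V_i')\big).$$
In the determinant of this sum, a root $x'$ of color $i$ has exponent $w_i''+v''_{i+1}-v''_i$. A root $x''$ of color $i$ has exponent $v_i'-v'_{i-1}$. So the $\xi_a$ of $\lambda$ are those of $\lambda'$ and $\lambda''$ with $z$ shifted as in (1.1).

A tree in $\Gamma_\lambda$ is a pair of trees in $\Gamma_{\lambda'}\times\Gamma_{\lambda''}$ joined at $*$, and its weight is the product of their weights. Symmetrizing gives (1.1) for the functions $F$. By Theorem 3.4, these represent the stable envelopes. $\square$

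For the vertex operators we normalize signs and Kähler parameters by
$$\tilde F_\lambda(\mathfrak z)=(-1)^{\mathrm{rk}\,\mathcal P_{\le0}}F_\lambda(\{\mathfrak z_i\hbar^{v_{i-1}-v_i}\}),\qquad\tilde\zeta(\mathsf a,\mathsf b)=(-1)^{\mathrm{rk}\,\mathcal P(\mathsf a,\mathsf b)}\zeta(\mathsf a,\mathsf b).$$
Put $\tilde\zeta=\prod\tilde\zeta(\mathsf a',\mathsf b'')$ and $\mathrm{wt}_i=w_i-2v_i+v_{i-1}+v_{i+1}$. Then (1.1) becomes
$$\tilde F_{(\lambda',\lambda'')}(\mathfrak z)=\mathrm{Sh}\big[\tilde\zeta\ \tilde F_{\lambda'}(\mathfrak z\hbar^{\mathrm{wt}''})\,\tilde F_{\lambda''}(\mathfrak z)\big].\tag{4.1}$$

## 5. Vertex Operators for $\mathcal M(\mathbf v,\mathbf w)$

Here we define the integrands for all $\mathbf v,\mathbf w$ at once and prove the second part of Theorem 1.1.

### 5.1 Exchange relations of the elliptic currents

Put $q=\hbar^{1/2}$, $p^*=p/\hbar$ with $|p^*|<1$, $\kappa=(t_2/t_1)^{1/2}$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. Let $(a_{ij})$ be the Cartan matrix and $m_{ij}=\delta_{j,i-1}-\delta_{j,i+1}$. A star on $\theta$, $\zeta$ or $F$ means that $p$ is replaced by $p^*$.

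In the level $(1,L)$ representation [KO], the elliptic currents and the top components of the vertex operators [KS, Sec. 5.1] are
$$x_i^-(x)={:}e^{\sum_{m\neq0}\alpha'_{i,m}x^{-m}/[m]}{:}\,e^{-\alpha_i}x^{1-h_i},\qquad \Phi_\emptyset^{(k)}(u)=e^{\Lambda_k}(-qu)^{h_{\Lambda_k}}{:}e^{-\sum_{m\ne0}A'_{k,m}(qu)^{-m}/[m]}{:},$$
$$x_i^+(x)={:}e^{-\sum_{m\neq0}\alpha_{i,m}x^{-m}/[m]}{:}\,e^{\alpha_i}e^{-Q_i}x^{1+h_i},\qquad \Psi_\emptyset^{*(k)}(u)=e^{-\Lambda_k}e^{Q_{\Lambda_k}}(-qu)^{-h_{\Lambda_k}}{:}e^{\sum_{m\ne0}A_{k,m}(qu)^{-m}/[m]}{:}.$$
The bosons satisfy
$$[\alpha'_{i,m},\alpha'_{j,-m}]=\frac{[a_{ij}m]}{[m]}\kappa^{-m\,m_{ij}}b_m,\qquad [A'_{k,m},\alpha'_{j,-m}]=\delta_{kj}b_m,\qquad b_m=\frac{[m]^2}{m}\,q^m\,\frac{1-p^{*m}}{1-p^m}.$$
The unprimed bosons satisfy the same relations with $q\mapsto q^{-1}$ and $p\leftrightarrow p^*$. The zero modes satisfy
$$[h_i,\alpha_j]=[P_i,Q_j]=a_{ij},\qquad [h_i,\Lambda_k]=[h_{\Lambda_k},\alpha_i]=[P_i,Q_{\Lambda_k}]=\delta_{ik},$$
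and $e^{\alpha_i}e^{\alpha_j}=(-\kappa)^{-m_{ij}}e^{\alpha_j}e^{\alpha_i}$, while $e^{\Lambda_k}$ commutes with $e^{\alpha_j}$. The dynamical parameters are $\mathfrak z_i=\hbar^{P_i+h_i}$ and $\mathfrak z_i^*=\hbar^{P_i}$. Products of operators are understood by analytic continuation.

For a root $x$ of color $i$, put $\mathsf o(x)=x_i^-(x)$ and $\mathsf o^*(x)=x_i^+(x)$. For a framing weight $u$ of color $k$, put $\mathsf o(u)=\Phi^{(k)}_\emptyset(u)$ and $\mathsf o^*(u)=\Psi^{*(k)}_\emptyset(u)$.

**Lemma 5.1.** *Unless both letters are framing weights,*
$$\frac{\mathsf o(\mathsf a)\mathsf o(\mathsf b)}{\tilde\zeta(\mathsf a,\mathsf b)}=\frac{\mathsf o(\mathsf b)\mathsf o(\mathsf a)}{\tilde\zeta(\mathsf b,\mathsf a)},\qquad \frac{\mathsf o^*(\mathsf b)\mathsf o^*(\mathsf a)}{\tilde\zeta^*(\mathsf a,\mathsf b)}=\frac{\mathsf o^*(\mathsf a)\mathsf o^*(\mathsf b)}{\tilde\zeta^*(\mathsf b,\mathsf a)}.$$

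*Proof.* Pairs not listed below commute and have $\tilde\zeta=1$.

| $\mathsf a,\ \mathsf b$ | $T(\mathsf a,\mathsf b)$ | $\mathsf m$ | $C$ | $C^*$ |
|---|---|---|---|---|
| roots of colors $i,\ i$ | $-\mathsf a/\mathsf b-\hbar\mathsf a/\mathsf b$ | $\mathsf a^2$ | $q^{-1}$ | $q$ |
| roots of colors $i,\ i+1$ | $t_1\mathsf a/\mathsf b$ | $\mathsf a^{-1}$ | $-t_1^{1/2}$ | $t_2^{-1/2}$ |
| roots of colors $i+1,\ i$ | $t_2\mathsf a/\mathsf b$ | $\mathsf a^{-1}$ | $-t_2^{1/2}$ | $t_1^{-1/2}$ |
| root, framing of the same color | $\mathsf a/\mathsf b$ | $\mathsf a^{-1}$ | $-1$ | $q^{-1}$ |
| framing, root of the same color | $\hbar\mathsf a/\mathsf b$ | $(-q\mathsf a)^{-1}$ | $1$ | $-q^{-1}$ |

The contractions of $\mathsf o(\mathsf a)\mathsf o(\mathsf b)$ and $\mathsf o^*(\mathsf a)\mathsf o^*(\mathsf b)$ follow from $\exp\sum_{m>0}\frac{x^m-y^m}{m(1-p^m)}=\frac{(y;p)_\infty}{(x;p)_\infty}$. They are
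$$\mathsf m\prod_{\omega\in T(\mathsf b,\mathsf a)}\frac{(p^*\omega;p)_\infty}{(\omega;p)_\infty}=\frac{C(\mathsf{ab})^{\varepsilon}\,\zeta(\mathsf a,\mathsf b)}{(E;p)_\infty},\qquad \mathsf m\prod_{\omega\in T(\mathsf a,\mathsf b)}\frac{(p/\omega;p^*)_\infty}{(1/\omega;p^*)_\infty}=\frac{C^*(\mathsf{ab})^{\varepsilon}\,\zeta^*(\mathsf b,\mathsf a)}{(E^\vee;p^*)_\infty}.\tag{5.1}$$
Here $\mathsf m$ comes from the zero modes, $E=T(\mathsf a,\mathsf b)+T(\mathsf b,\mathsf a)$, and $\varepsilon$ is $1$ in the first row and $-1/2$ in the others. The equalities hold because $\omega\mapsto\hbar/\omega$ interchanges $T(\mathsf a,\mathsf b)$ and $T(\mathsf b,\mathsf a)$.

Apart from $\zeta$, $\zeta^*$ and the constants, both expressions are symmetric in the two letters. Under exchange, the constants and the relation for $e^{\alpha_i}e^{\alpha_j}$ contribute $+1$ in the first row and $-1$ in the others. This sign is $(-1)^{\mathrm{rk}\,\mathcal P(\mathsf a,\mathsf b)+\mathrm{rk}\,\mathcal P(\mathsf b,\mathsf a)}$. $\square$

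### 5.2 Composition of vertex operators

List all letters of $(\mathbf v,\mathbf w)$ as $\mathsf a_1,\dots,\mathsf a_n$, keeping the framing weights in their given order. Put
$$\mathcal O=\frac{\mathsf o(\mathsf a_1)\cdots\mathsf o(\mathsf a_n)}{\prod_{k<l}\tilde\zeta(\mathsf a_k,\mathsf a_l)},\qquad \mathcal O^*=\frac{\mathsf o^*(\mathsf a_n)\cdots\mathsf o^*(\mathsf a_1)}{\prod_{k<l}\tilde\zeta^*(\mathsf a_k,\mathsf a_l)}.$$
By Lemma 5.1 these operators do not depend on the listing. In particular they are symmetric in the roots of each color.

**Definition 5.2.** Put $\mathcal I_\lambda=\mathcal O\,\tilde F_\lambda(\mathfrak z)$ and $\mathcal I^*_\lambda=\tilde F^*_\lambda(\mathfrak z^{*-1})\,\mathcal O^*$. The vertex operators $\Phi_\lambda$ and $\Psi^*_\lambda$ are their integrals against $\prod_a(dx_a/x_a)\big/\prod_iv_i!$.

*Remark.* List the roots by color and the framing weights last. Then $\mathcal O$ is the normal ordered operator used in [KS], divided by a symmetric product of theta functions. This product plays the role of their $K_I$, and likewise $K_{II}$ for $\mathcal O^*$. As printed in [KS], these two factors still depend on the order of the boxes. We use the symmetric ones that Lemma 5.1 dictates.

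*Proof of Theorem 1.1 (2).* Concatenating a listing for $\lambda'$ with one for $\lambda''$ gives
$$\mathcal O'\mathcal O''=\tilde\zeta\,\mathcal O,\qquad \mathcal O^{*\prime\prime}\mathcal O^{*\prime}=\tilde\zeta^*\mathcal O^*.$$
The zero mode relations give $\mathfrak z_i\mathcal O''=\mathcal O''\mathfrak z_i\hbar^{\mathrm{wt}_i''}$ and $\mathcal O^{*\prime\prime}\mathfrak z_i^{*-1}=\hbar^{\mathrm{wt}_i''}\mathfrak z_i^{*-1}\mathcal O^{*\prime\prime}$. Hence
$$\mathcal I_{\lambda'}\mathcal I_{\lambda''}=\mathcal O\cdot\tilde\zeta\,\tilde F_{\lambda'}(\mathfrak z\hbar^{\mathrm{wt}''})\tilde F_{\lambda''}(\mathfrak z),\qquad \mathcal I^*_{\lambda''}\mathcal I^*_{\lambda'}=\tilde\zeta^*\tilde F^*_{\lambda'}(\mathfrak z^{*-1}\hbar^{\mathrm{wt}''})\tilde F^*_{\lambda''}(\mathfrak z^{*-1})\cdot\mathcal O^*.$$
Sum over shuffles, using the symmetry of $\mathcal O$ and $\mathcal O^*$, and apply (4.1). $\square$

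These identities do not depend on a contour. Whenever all roots of one color are integrated in the same way, they give
$$\Phi_{\lambda'}\Phi_{\lambda''}=\Phi_{(\lambda',\lambda'')},\qquad \Psi^*_{\lambda''}\Psi^*_{\lambda'}=\Psi^*_{(\lambda',\lambda'')}.$$
By iteration, the vertex operator for any $\mathbf w$ is the composition of the basic ones with $|\mathbf w|=1$.

## 6. The K-Theoretic Vertex Functions

Finally we compute the highest to highest expectation value $\langle\mathcal I_\lambda\rangle$. Let $L_i$ be the eigenvalue of $h_i$ on the highest weight vector, and put $f_i=v_i-v_{i+1}-w_i-L_i$. Trivial weights of $\mathcal P$, and the corresponding weights of $\hbar\mathcal P^\vee$, are omitted below.

**Corollary 6.1.** *Up to a factor independent of $x$,*
$$\langle\mathcal I_\lambda(x)\rangle=\prod_ax_a^{f_{c_a}}\prod_{\omega\in\mathcal P}\frac{(p/\omega;p)_\infty}{(\hbar/\omega;p)_\infty}\cdot\frac{\tilde F_\lambda}{\Theta(\mathcal P)}.$$
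*As a formal series, its Jackson sum is*
$$\sum_{d\in\mathbb N^{|\mathbf v|}}\langle\mathcal I_\lambda(p^{-d}x)\rangle=\langle\mathcal I_\lambda(x)\rangle\sum_d\prod_a\mathsf z_{c_a}^{d_a}\prod_{\omega\in\mathcal P}\frac{(\hbar/\omega;p)_{d_\omega}}{(p/\omega;p)_{d_\omega}},$$
*where $\omega(p^{-d}x)=p^{-d_\omega}\omega(x)$ and $\mathsf z_i=p^{-f_i}\hbar^{v_i-v_{i+1}-w_i}\mathfrak z_i^{-1}$.*

*Proof.* By Wick's theorem and (5.1), $\langle\mathcal O\rangle$ is proportional to $\prod_ax_a^{-L_{c_a}-\mathrm{wt}_{c_a}/2}\big/(TX;p)_\infty$. A root of color $i$ has exponent $w_i+v_{i+1}-v_{i-1}$ in $\det\mathcal P$. Multiplying and dividing by $\Theta(\mathcal P)$ gives the first formula. By Lemma 2.1, the shift $x_a\mapsto px_a$ of a root of color $i$ multiplies $\tilde F_\lambda/\Theta(\mathcal P)$ by $\mathfrak z_i\hbar^{w_i+v_{i+1}-v_i}$. This gives the second. $\square$

At a fixed point, the last series is the localization formula for the K-theoretic vertex function [AFO], in the Kähler variables $\mathsf z_i$. This is the identification made in [KS, Sec. 6].

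*Remark.* The exchange relations follow in the same way. Let $\bar R$ be the transition matrix between the classes represented by the $\tilde F$ for the two orders of $u'$ and $u''$. Let $\varrho$ be the scalar produced by exchanging the corresponding operators $\Phi_\emptyset$. Theorem 1.1 (2) gives
$$\mathrm{Sh}[\mathcal I_{\nu''}\mathcal I_{\nu'}]-\varrho\sum_\lambda\mathrm{Sh}[\mathcal I_{\lambda'}\mathcal I_{\lambda''}]\,\bar R^{\lambda}_{\nu}=\mathcal O\cdot F,$$
where $F$ represents the zero class. This is the sense in which the relation is obtained in [KS, Sec. 7], where the kernels are evaluated at fixed points. The type II dual case is the same with the order of operators reversed.
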